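\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\def\Cset{{\mathbb C}}
\def\Zset{{\mathbb Z}}
\def\Qset{{\mathbb Q}}
\def\Rset{{\mathbb R}}
\def\Fset{{\mathbb F}}
\def\A{{\boldsymbol{\mathsf A}}}
\def\U{{\boldsymbol{\mathsf U}}}
\def\B{{\widetilde B}}
\def\ex{{\mathbf{ex}}}
\def\inv{{\mathbf{inv}}}
\def\ninv{{\mathbf{ninv}}}
\def\Az{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\OO{{\mathcal O}}
\def\QQ{{\mathcal Q}}
\def\RR{{\mathcal R}}
\def\TT{{\mathcal T}}
\def\VV{{\mathcal V}}
\def\La{\Lambda}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\ep{\varepsilon}
\def\mm{{\mathfrak m}}
\def\wt{\widetilde}
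\def\reg{{\mathrm{reg}}}
\def\sing{{\mathrm{sing}}}
\def\vol{{\mathrm{vol}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MaxSpec}{MaxSpec}

\begin{document}
\title[Specialization and Azumaya loci of cluster algebras]
{Specialization and Azumaya loci \\ of upper quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An upper quantum cluster algebra $\U_q$ has a classical counterpart $\U$ and root of unity counterparts $\U_\ep$. We prove that, when $\U$ is finitely generated, $\U$ and $\U_\ep$ are specializations of $\U_q$, under the usual coprimality condition on the order of $\ep$. The proof carries the quantization through a minimal model program. We deduce that the fully Azumaya locus of $\U_\ep$ contains every smooth point at which no frozen variable vanishes. This removes both the assumption $\A_\ep=\U_\ep$ and the strictness assumption from a theorem of Muller, Nguyen, Trampel and Yakimov. We also determine the locus exactly, including along the frozen divisors, outside a subset of codimension at least four, which is empty for locally acyclic cluster algebras.
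\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
We use the framework of \cite{MNTY}. Let $\B$ be an exchange matrix of size $N\times\ex$ with columns $b^k$, and let $[1,N]\setminus\ex=\inv\sqcup\ninv$ index the inverted and the non-inverted frozen variables. Put $L=\Zset^N$. Intersecting mixed (quantum) tori over all seeds produces three kinds of algebras.
\begin{enumerate}
\item The upper cluster algebra $\U=\U(\B,\inv)$, with initial cluster $x_1,\dots,x_N$ \cite{BFZ}. Its localization at all frozen variables is denoted by $\U^\circ$.
\item The upper quantum cluster algebra $\U_q$ over $\Cset[q^{\pm1/2}]$ \cite{BZ}. It depends on a skew-symmetric form $\La:L\times L\to\Zset$ which is \emph{compatible} with $\B$:
\begin{equation}\label{comp}
\La(b^k,f)=d_kf_k,\qquad k\in\ex,\ f\in L.
\end{equation}
Here the positive integers $d_k$ skew-symmetrize the principal part of $\B$.
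\item The root of unity upper quantum cluster algebra $\U_\ep=\U_\ep(M_\ep,\B,\inv)$ \cite{NTY}, where $\ep^{1/2}$ is a primitive $\ell$-th root of unity. It depends on a skew-symmetric form $\Om:L\times L\to\Zset/\ell$ satisfying \eqref{comp} modulo $\ell$. It is called \emph{strict} if $\Om$ lifts to a compatible integer form.
\end{enumerate}
Throughout, we assume that
\begin{equation}\label{coprime}
\ell>1\text{ is odd and coprime to all }d_k.
\end{equation}
Then $x^f\mapsto M_\ep(\ell f)$ identifies $\U$ with a central subalgebra of $\U_\ep$. If $\U_\ep$ is finitely generated, then so is $\U$, and $\U_\ep$ is a finite $\U$-module; see \cite{HLY} and \cite[Theorem 3.1]{MNTY}. Set
\[
Y=\MaxSpec\U,\qquad Y^\circ=\MaxSpec\U^\circ .
\]
The \emph{fully Azumaya locus} $\Az\subseteq Y$ is the set of those $\mm$ for which every irreducible $\U_\ep/\mm\U_\ep$-module has dimension equal to the PI degree of $\U_\ep$. Muller, Nguyen, Trampel and Yakimov proved in \cite[Theorem B]{MNTY} that
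\begin{equation}\label{old}
(Y^\circ)^\reg\subseteq\Az,
\end{equation}
provided that $\U_\ep$ is strict and equals the root of unity quantum cluster algebra $\A_\ep$.

\subsection{Results on specialization}
The assumption $\A_\ep=\U_\ep$ serves to make the map $\U_q\to\U_\ep$ surjective. This is a real issue, because an intersection can grow when a parameter is specialized. The specialization theorems of Gei\ss, Leclerc and Schr\"oer \cite{GLS} and of Nguyen, Trampel and Yakimov \cite{NTY} use assumptions of the same kind. Our first result needs only finite generation.

\begin{thmA}
Let $(\La,\B)$ be a compatible pair such that $\U^\circ$ is finitely generated. Then, for every choice of $\inv$ and every $\ell$ satisfying \eqref{coprime},
\[
\U_q/(q^{1/2}-1)\cong\U
\qquad\text{and}\qquad
\U_q/(q^{1/2}-\ep^{1/2})\cong\U_\ep ,
\]
where $\U_\ep$ is defined by the reduction of $\La$ modulo $\ell$.
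\end{thmA}

The proof has three steps. First, we show that finite generation forces every Laurent monomial to be the lowest term of an element of $\U^\circ$. As a consequence, the blow-ups of toric varieties by which Gross, Hacking and Keel \cite{GHK} describe cluster varieties are of Fano type. Second, we show that the formal quantization at $q=1$ extends across every flip of a minimal model program on such a blow-up. A vanishing theorem then gives the first isomorphism. Third, we bound the size of $\U_\ep$ by that of $\U$, using the norm and the Frobenius splitting of Benito, Muller, Rajchgot and Smith \cite{BMRS}.

\subsection{Results on Azumaya loci}
For $y\in Y$, put
\[
I(y)=\{i\in\ninv\mid x_i(y)=0\}.
\]
Let $\GG$ be the set of points $y\in Y$ such that
\begin{enumerate}
\item[(a)] the coordinate projection $\Ker\Om\to\Zset^{I(y)}$ is surjective, and
\item[(b)] the functions $x_i$, $i\in I(y)$, are linearly independent in $\mm_y/\mm_y^2$.
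\end{enumerate}
Both conditions are vacuous on $Y^\circ$. Let $\Sigma$ be the closure of $(Y^\circ)^\sing$ in $Y$.

\begin{thmB}
Let $\U_\ep$ be any finitely generated root of unity upper quantum cluster algebra satisfying \eqref{coprime}. Then $\Sigma$ has codimension at least four, and
\[
\Az\subseteq\GG,\qquad \Az\setminus\Sigma=\GG\cap Y^\reg .
\]
In particular, \eqref{old} always holds. If $Y^\circ$ is smooth, then $\Az=\GG\cap Y^\reg$.
\end{thmB}

The theorem does not decide which points of $\GG\cap\Sigma$ lie in $\Az$. We expect that none do, but we have not proved this.

Theorem B of \cite{MNTY}, in its arXiv version, also asserts that $\Az$ misses the zero locus of every non-central frozen variable. That assertion fails already in rank one (Sect.~\ref{sec:rank1}), and condition (a) replaces it. For quantum skew-symmetric matrices, Tang and Zhang \cite{TZ} found the Azumaya locus by direct computation; on cluster charts their criterion is an instance of (a). To pass from specialization to representations we follow \cite{MNTY}, using the Poisson orders of Brown and Gordon \cite{BG} and anticanonical sections built from the Poisson bivector and a torus action.

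\subsection{Organization of the paper and notation}
Section 2 collects background. Section 3 derives geometric consequences of finite generation. Sections 4 and 5 prove Theorems A and B. Section 6 treats special cases and examples.

We write $e_i$ for the standard basis of $L$, $e_i^*$ for the dual basis of $L^*$, and $\VV(a)$ for the zero locus of $a$. The kernel $\Ker\Om$ is a subgroup of $L$ containing $\ell L$. The \emph{exponents} of $\sum c_fx^f$ are the $f$ with $c_f\ne0$. For singularities of pairs we follow \cite{KM}.

\section{Preliminaries on cluster algebras and birational geometry}
This section states the results that we quote and proves two elementary lemmas.

\subsection{Fully Azumaya loci}
Assume that $\U_\ep$ is finitely generated. The set $\Az$ is open \cite[Sect. 2.1]{MNTY}. The PI degree of $\U_\ep$ is that of its initial quantum torus, namely $[L:\Ker\Om]^{1/2}$. By \eqref{comp} and \eqref{coprime},
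\begin{equation}\label{kerfrozen}
\Ker\Om\subseteq\ell L+\sum_{i\notin\ex}\Zset e_i,
\qquad
\Ker\Om\cap(\ell L+\Img\B)=\ell L .
\end{equation}

\begin{lemma}\label{conj}
If one irreducible $\U_\ep/\mm\U_\ep$-module has dimension equal to the PI degree of $\U_\ep$, then $\mm\in\Az$.
\end{lemma}
\begin{proof}
The characters of $L/(\ell L+\Img\B)$ rescale all cluster variables, so they act on $\U_\ep$; cf.\ \cite{WY}. By \eqref{kerfrozen}, an invariant central element lies in the fraction field of $\U$. It is integral over the normal ring $\U$, so it lies in $\U$. Hence this finite group permutes transitively the maximal ideals of the center lying over $\mm$. One of them is an Azumaya point by \cite[Theorem III.1.6]{BrG}, so all of them are.
\end{proof}

The case $I=\varnothing$ of the next lemma says that strictness is automatic.

\begin{lemma}\label{lift}
Let $I\subseteq\ninv$ be such that $\Ker\Om\to\Zset^I$ is surjective. Then $\Om$ lifts to an integer form $\La$ compatible with $\B$, with each $d_k$ replaced by $cd_k$ for some $c\equiv1\pmod\ell$. Moreover, one can arrange that $\Ker\La$ contains vectors $f^i$, $i\in I$, with $f^i-e_i$ supported on the frozen indices outside $I$.
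\end{lemma}
\begin{proof}
By \eqref{kerfrozen}, there are vectors $f^i\in\Ker\Om$ of this shape. Pairing with the $e_k$ shows that the vectors $b^k,f^i$ are linearly independent modulo each prime divisor of $\ell$. So they extend to a basis of $R^N$, where $R\subset\Qset$ consists of the fractions with denominator coprime to $\ell$. Prescribe $\La(b^k,-)=d_ke_k^*$ and $\La(f^i,-)=0$. This is consistent with skew-symmetry, since $d_kb_{kj}=-d_jb_{jk}$ and $f^i_k=0$. On the remaining basis vectors take any skew-symmetric lift of $\Om$. Finally, clear denominators by a positive integer $c\equiv1\pmod\ell$.
\end{proof}

A compatible form $\La$ defines the Gekhtman--Shapiro--Vainshtein bracket $\{x^f,x^g\}=\La(f,g)x^{f+g}$ on $\U$. For $\nu\in\Ker\B^\top\subseteq L^*$, the derivation $E_\nu:x^f\mapsto\nu(f)x^f$ preserves $\U$. These derivations integrate to an action of a torus $T(\B)$ which lifts to $\U_\ep$.

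\begin{proposition}[\cite{BG,MNTY}]\label{order}
Let $\La$ be a compatible lift of $\Om$. Specialization maps $\U_q$ into $\U_\ep$. If this map is onto and $\U_\ep$ is finitely generated, then $\Az$ is a union of $T(\B)$-orbits of symplectic leaves of $Y$.
\end{proposition}

This is \cite[Sect. 2.1 and Theorem 5.2]{MNTY}. The proof given there uses $\A_\ep=\U_\ep$ only to obtain surjectivity.

\subsection{Divisibility conditions}\label{sec:div}
Fix a compatible pair $(\La,\B)$. For a commutative ring $R$ and a unit $t\in R$, let $U_{R,t}$ be the set of $\sum c_fx^f\in R[L]$ such that, for all $k\in\ex$ and $m>0$,
\begin{equation}\label{divis}
\prod_{j=1}^m\bigl(1+t^{d_k(2j-m-1)}x^{b^k}\bigr)
\quad\text{divides}\quad\sum_{f_k=-m}c_fx^f\quad\text{in }R[L].
\end{equation}
View $R[L]$ as the quantum torus with product $x^f\star x^g=t^{\La(f,g)}x^{f+g}$. The $m$-th $\star$-power of the mutated variable $x'_k$ is a monomial times the product in \eqref{divis}. Grading by $f_k$ therefore shows that $U_{R,t}$ is the intersection of the initial quantum torus with its neighbors.

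Write $U_q$, $U_1$ and $U_\ep$ for the cases $(\Cset[q^{\pm1/2}],q^{1/2})$, $(\Cset,1)$ and $(\Cset,\ep^{1/2})$. By \cite[Corollary 1.9]{BFZ} and \cite[Theorem 5.1]{BZ}, $U_1$ and $U_q$ are the upper algebras with all frozen variables inverted. Mutation does not change the lowest power of a frozen variable in an element. So $\U\subseteq U_1$ and $\U_q\subseteq U_q$ are cut out by the conditions $f_i\ge0$, $i\in\ninv$, on the exponents. The algebra $\U_\ep$ is contained in the corresponding part of $U_\ep$.

For a lattice polytope $P$, let $U_{R,t}(P)$ consist of the elements with exponents in $P$. Division with remainder in \eqref{divis} gives a matrix $\Phi_P$ over $\Zset[t^{\pm1}]$ whose kernel over each $(R,t)$ is $U_{R,t}(P)$. In particular, $U_q(P)$ is a direct summand of $\Cset[q^{\pm1/2}]^{P\cap L}$. Its specializations embed in $U_1(P)$ and $U_\ep(P)$, so
\begin{equation}\label{easy}
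\rk U_q(P)\le\dim U_1(P),\qquad \rk U_q(P)\le\dim U_\ep(P).
\end{equation}

For $0\ne a\in U_\ep$, let $\Nm(a)$ be the determinant of left multiplication by $a$ over the fraction field of $\U$. Each root of unity quantum torus is free of rank $\ell^N$ over the corresponding classical Laurent ring, so $\Nm(a)\in U_1$; cf.\ \cite{HLY}. Expanding the determinant in a monomial basis shows that, for every total group order on $L$, the lowest exponent of $\Nm(a)$ is $\ell^{N-1}$ times that of $a$. Hence
\begin{equation}\label{newt}
\operatorname{Newt}(\Nm(a))=\ell^{N-1}\operatorname{Newt}(a),
\end{equation}
where $\operatorname{Newt}$ denotes the Newton polytope.

\subsection{The volume form}\label{sec:vol}
For a lattice $L'$, let $\vol_{L'}$ be the invariant volume form of $\Spec\Cset[L']$, normalized up to sign. A covector $v$ on $L'$ defines the \emph{monomial valuation} $v(\sum c_fx^f)=\min\{v(f)\mid c_f\ne0\}$. Along a prime divisor of any normal birational model, $\vol_{L'}$ has at most a simple pole. A pole occurs exactly for the monomial valuations with $v$ primitive. In that case the residue field is $\Cset(\Ker v)$ and the residue is $\vol_{\Ker v}$. See \cite[Sect. 1]{GHK}.

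Assume that $\U^\circ$ is finitely generated. By \eqref{divis}, inverting all $x_j$ with $j\ne k$ gives the open subset of $Y^\circ$ defined by the $k$-th exchange relation. It is smooth, since $b^k\ne0$. Let $V\subseteq Y^\circ$ be the union of these sets and the initial torus. The variety $Y^\circ$ is normal and $\OO(V)=\U^\circ$, so $Y^\circ\setminus V$ has codimension at least two. In particular, distinct $x_j,x_k$ vanish on no common divisor. The form $\vol_L$ has neither zeros nor poles on $V$. Likewise, if $\U$ is finitely generated, then on $Y$ we have
\begin{equation}\label{divvol}
\dv(\vol_L)=-\dv\Bigl(\prod_{i\in\ninv}x_i\Bigr).
\end{equation}

\subsection{Results from birational geometry}
We use the following theorems.
\begin{enumerate}
\item[(M1)] \cite[Theorem 1.1]{HX} Let $(X,\Delta)$ be a dlt pair with rational coefficients, projective over a normal variety $S$. Suppose that it has a good minimal model over an open set $S^0\subseteq S$ whose preimage meets every stratum of $\lfloor\Delta\rfloor$. Then it has a good minimal model over $S$. In particular, its relative log canonical ring is finitely generated.
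\item[(M2)] \cite[Theorem 3.4]{Bi} Let $(X,\Delta)$ be $\Qset$-factorial dlt and $X\to S$ projective birational, with $S$ normal. If $K_X+\Delta$ is linearly equivalent to an effective exceptional divisor, then the pair has a good minimal model over $S$.
\item[(M3)] \cite[Corollary 1.3.2]{BCHM} Let $(X,\Delta)$ be a projective $\Qset$-factorial klt pair with $\Delta$ big and $K_X+\Delta\sim_\Qset0$. Then every divisor on $X$ has a terminating minimal model program. Also, $H^1(X,\OO(A))=0$ for every nef Weil divisor $A$, by Kawamata--Viehweg vanishing.
\item[(M4)] \cite[Theorem 5.22]{KM}, \cite[Theorem 4.16]{Ko} If $(X,\Delta)$ is dlt, then $X$ has rational singularities, and so is Cohen--Macaulay. The lc centers are the strata of $\lfloor\Delta\rfloor$. They are normal, and the pair has simple normal crossings at their generic points.
\item[(M5)] \cite[Theorem 6]{Na}, \cite[Theorem 2.3]{Ka}, \cite[Corollary 1.14]{Re} Let $X$ be klt with a symplectic form on $X^\reg$. Then each component of $X^\sing$ has even codimension. At a general point of a component of codimension two, $X$ is analytically the product of a manifold and $\Cset^2/\Pi$, with $\Pi\subset SL_2(\Cset)$ finite.
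\end{enumerate}
We also use Seidenberg's theorem \cite{Se}: in characteristic zero, derivations preserve the ideal of each component of the singular locus.

\section{Consequences of finite generation}
In this section $(\La,\B)$ is a compatible pair and $\U^\circ$ is finitely generated. We determine the lowest terms of elements of $\U^\circ$ and bound the singularities of $Y^\circ$.

\subsection{Lowest terms}
Since $\B$ has full rank, we can fix $v\in L^*$ with $v(b^k)>0$ for all $k\in\ex$. The \emph{initial form} of a Laurent polynomial is the sum of its terms on which $v$ is smallest.

\begin{theorem}\label{lowest}
Every monomial $x^g$, $g\in L$, is the initial form of an element of $\U^\circ$.
\end{theorem}
\begin{proof}
Put $\wt x_i=x_i\tau^{-v(e_i)}$ and consider the Rees algebra
\[
\RR=\U^\circ[\tau^{\pm1}]\cap\Cset[\wt x_1^{\pm1},\dots,\wt x_N^{\pm1},\tau].
\]
It is integrally closed, and $\RR/\tau\RR\subseteq\Cset[L]$ is spanned by the initial forms. We must show that $\wt x_k$ is a unit modulo $\tau$ for each $k\in\ex$.

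\emph{Step 1: $\RR$ is finitely generated.}
Choose a finitely generated normal subalgebra $\RR'\subseteq\RR$ that contains $\tau$ and all $\wt x_i$ and satisfies $\RR'[\tau^{-1}]=\U^\circ[\tau^{\pm1}]$. Inverting the $\wt x_i$ in $\RR'$ gives $\Cset[\wt x^{\pm1},\tau]$. This singles out a component $F_0$ of $\dv\tau$, of multiplicity one, and $\RR$ consists of the elements of $\RR'[\tau^{-1}]$ that are regular along $F_0$.

Take a projective log resolution $X\to\Spec\RR'$ of $\dv\tau$, and put $F=\dv_X\tau$. Let $\Theta$ be the sum of the exceptional prime divisors not contained in $F$. By Sect.~\ref{sec:vol}, the divisor
\[
E=\dv(\vol_L\wedge d\log\tau)+\Theta+F_{\mathrm{red}}
\]
is effective, is supported on $\Theta+F$, and does not contain $F_0$. For a small rational $\eta>0$, put $\Delta=\Theta+F_{\mathrm{red}}-\eta F-\eta F_0$. Then $(X,\Delta)$ is dlt, and no stratum of $\lfloor\Delta\rfloor=\Theta$ lies in $F$. Over $\tau\ne0$ the pair has a good minimal model, by (M2). Moreover,
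\[
K_X+\Delta\sim_\Qset E':=E+\eta(F-F_0).
\]
By (M1), $\bigoplus_m H^0(X,mE')$ is a finitely generated $\RR'$-algebra, where $m$ runs over the multiples of a sufficiently divisible integer. The support of $E'$ consists of all components of $F$ other than $F_0$, together with some components of $\Theta$. Hence $\RR=\bigcup_mH^0(X,mE')$, and $\RR$ is finitely generated.

\emph{Step 2.}
Suppose that some $\wt x_{k_0}$ is not a unit modulo $\tau$. Let $A$ be the localization of $\RR$ at a minimal prime of $(\tau,\wt x_{k_0})$. It is a normal local ring of dimension two. No two of the elements $\tau,\wt x_k$ have a common divisor, so the lengths
\[
n_k=\operatorname{length}A/(\tau,\wt x_k),\qquad
n_{jk}=n_{kj}=\operatorname{length}A/(\wt x_j,\wt x_k)\quad(j\ne k)
\]
are finite. The exchange relation gives
\[
\tau^{v(b^k)}\prod_{b_{jk}>0}\wt x_j^{\,b_{jk}}\equiv-\prod_{b_{jk}<0}\wt x_j^{\,-b_{jk}}\pmod{\wt x_k}.
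\]
Frozen variables are units in $\RR$. Taking colengths in $A/(\wt x_k)$, we get
\[
v(b^k)\,n_k+\sum_{j\in\ex\setminus\{k\}}b_{jk}n_{jk}=0 .
\]
Divide by $d_k$ and sum over $k\in\ex$. Since $b_{jk}/d_k=-b_{kj}/d_j$, the result is $\sum_kv(b^k)n_k/d_k=0$. This contradicts $n_{k_0}>0$.
\end{proof}

The next deduction is an argument of Keel, recorded in \cite{CMMM}.

\begin{corollary}\label{canonical}
If $\U$ is finitely generated, then $Y$ is canonical and Gorenstein.
\end{corollary}
\begin{proof}
By \eqref{divvol}, the form $\vol_L\prod_{i\in\ninv}x_i$ trivializes $K_Y$. Suppose that it has a pole along a divisor centered on $Y$. That divisor is a monomial valuation which is nonnegative on $\U$ and zero on the frozen variables. It is then nonnegative on $\U^\circ$, contrary to Theorem \ref{lowest}. So $Y$ is canonical, and hence Cohen--Macaulay.
\end{proof}

\subsection{Smoothness in codimension three}\label{sec:nondeg}
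We can make $\La$ nondegenerate by adjoining inverted frozen variables. Indeed, $\Ker\La\cap\Img\B=0$ by \eqref{comp}, so there are $\nu_a\in\Ker\B^\top$ that restrict to a rational basis of $(\Ker\La)^*$. Add zero rows to $\B$, and put $\La(e_{N+a},f)=\nu_a(f)$ for $f\in L$ and $\La(e_{N+a},e_{N+b})=0$. The new pair is compatible and nondegenerate. This operation multiplies $Y^\circ$ by a torus and does not change the spaces $U_{R,t}(P)$. When $\La$ is nondegenerate, the bracket is symplectic on every cluster torus, and so on $V$.

\begin{proposition}\label{codim4}
Let $\La$ be nondegenerate, and let $Y'$ be a klt variety which is isomorphic to $V$ in codimension one. Then $(Y')^\sing$ has codimension at least four. Consequently, for any compatible $\La$, so does $(Y^\circ)^\sing$.
\end{proposition}
\begin{proof}
By (M5), we only need to exclude a component $S$ of codimension two. The birational morphism $Y'\to Y^\circ$ contracts no divisor. By purity of the exceptional locus, it is a local isomorphism over the smooth variety $V$. So $S$ maps to $Y^\circ\setminus V$, and two distinct variables $x_j,x_k$ vanish on $S$.

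Pass to the local smooth cover given by (M5). The symplectic form lifts to a $\Pi$-invariant symplectic form. The preimage $\wt S=\{z_1=z_2=0\}$ of $S$ is the fixed locus of $\Pi$, so it is a symplectic submanifold and $\{z_1,z_2\}$ is a unit. The functions $x_j,x_k$ cut out $\wt S$ with some multiplicity $c>0$. The formula for the fundamental class of a complete intersection \cite{EZ} gives
\[
\Bigl[\frac{dx_j\wedge dx_k}{x_j,\ x_k}\Bigr]
=c\,\Bigl[\frac{dz_1\wedge dz_2}{z_1,\ z_2}\Bigr]
\quad\text{in }H^2_{\wt S}(\Omega^2).
\]
Contract with the Poisson bivector. The left side becomes zero, because $\{x_j,x_k\}\in(x_jx_k)$. The right side does not, because $\{z_1,z_2\}$ is a unit. This contradiction proves the first claim. The second follows from Corollary \ref{canonical}, applied to $\U^\circ$.
\end{proof}

\section{The specialization theorem}
In this section we prove Theorem A in a form that controls Newton polytopes.

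\subsection{Statement of the main result}
\begin{theorem}\label{spec}
In the setting of Theorem A, every lattice polytope $P$ containing $0$ satisfies
\[
\rk U_q(P)=\dim U_1(P)=\dim U_\ep(P).
\]
\end{theorem}

By Sect.~\ref{sec:div}, this says that $U_q(P)$ specializes onto $U_1(P)$ and $U_\ep(P)$, with the expected kernels. Theorem A follows by letting $P$ exhaust the cone $\{f_i\ge0,\ i\in\ninv\}$. By Sect.~\ref{sec:nondeg}, we may assume that $\La$ is nondegenerate.

Sects.~\ref{sec:mmp}--\ref{sec:first} prove the first equality. In them, by \eqref{easy}, we may shrink $P$ so that it is the Newton polytope of a general element of $U_1(P)$. It still contains $0$. By Theorem \ref{lowest}, there is a second polytope $P_0$ with this property that has $0$ in its interior.

\subsection{A sequence of flips}\label{sec:mmp}
Choose a smooth projective fan in $L^*\otimes\Rset$, with primitive ray generators $v_1,\dots,v_r$, such that:
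\begin{itemize}
\item it refines the normal fans of $P$ and $P_0$;
\item no $b^k$ changes sign on any cone;
\item the $e_k^*$, $k\in\ex$, span rays, and no cone contains two of them.
\end{itemize}
Number the rays so that $v_k=e_k^*$ for $k\in\ex$. In the toric divisor of $v_k$, take the closure of $\{1+x^{b^k}=0\}$. These subvarieties are smooth, disjoint and transverse to the strata of those divisors. As in \cite[Sect. 3]{GHK}, let $X$ be their blow-up, and let $\partial=\sum\partial_j$ be the strict transform of the toric boundary. Then $\partial$ has simple normal crossings, $X\setminus\partial=V$, and $\dv(\vol_L)=-\partial$.

Put $A_P=\sum m_j\partial_j$, where $m_j=-\min v_j(P)\ge0$. Then $H^0(X,A_P)=U_1(P)$. A general $H\in|A_P|$ avoids the zero-dimensional strata of $\partial$, so it contains no stratum. Hence $(X,\partial+\eta H)$ is dlt for small rational $\eta>0$. Also, $|A_P|$ has no fixed component, since its members $A_P$ and $H$ have no common component.

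The same applies to a general $H_0\in|A_{P_0}|$. The divisor $A_{P_0}$ is big and all its coefficients are positive. Thus $\Delta=\partial-\eta A_{P_0}+\eta H_0$ satisfies the hypotheses of (M3). Run an $A_P$-minimal model program. As $|A_P|$ has no fixed component, it consists of flips:
\[
X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_s,
\qquad X_{i-1}\to Z_i\leftarrow X_i .
\]
We keep the names of divisors on all models. The pairs $(X_i,\Delta)$ and $(Z_i,\Delta)$ are klt and $A_P$ is nef on $X_s$, so
\begin{equation}\label{van1}
H^1(X_s,\OO(A_P))=0.
\end{equation}
Let $C_i\subset Z_i$ be the union of the images of the two exceptional loci, and let $\Xi_i\subset X_i$ be its preimage. Both contractions are small, so $\codim C_i\ge3$ and $\codim\Xi_i\ge2$. Since $X_i$ and $Z_i$ have rational singularities,
\begin{equation}\label{van2}
H^2_{\Xi_i}(X_i,\OO)=H^2_{C_i}(Z_i,\OO)=0.
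\end{equation}

The flips are also $(K_X+\partial+\eta H)$-flips, so each $(X_i,\partial+\eta H)$ is dlt \cite[Corollary 3.44]{KM}. Hence so is $(X_i,\partial)$. Furthermore,
\begin{equation}\label{nostratum}
\Xi_i\text{ contains no stratum of }\partial .
\end{equation}
Indeed, the pairs $(X_i,\partial)$ all have the same lc places. These are lc places of $(X_i,\partial+\eta H)$ for every $i$. But discrepancies strictly increase over $C_i$, by \cite[Lemma 3.38]{KM}.

\subsection{Families of symplectic varieties}\label{sec:family}
Fix $i$ and put
\[
W=W_i=\Spec_{X_i}\bigoplus_{\mathbf n\in\Zset^r}\OO\bigl(\textstyle\sum n_j\partial_j\bigr)u^{\mathbf n}.
\]
The torus $G=(\Cset^\times)^r$ acts on $W$, and $u=(u_1,\dots,u_r):W\to\Cset^r$ is equivariant. The divisor of $u_j$ is the preimage of $\partial_j$. Locally on $X_i$, the variety $W$ is a finite cover of $X_i\times G$ which is \'etale over $X_i^\reg$. Hence $(W,\dv(u_1\cdots u_r))$ is dlt, by \cite[Proposition 5.20]{KM}. By (M4), $W$ is Cohen--Macaulay, $u$ is flat, and the schemes $W^J=\{u_j=0,\ j\in J\}$ are normal.

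Give the function field $\FF=\Cset(x,u)$ the bracket for which the $u_j$ are Casimirs. The prime divisors of $W$ do not depend on $i$, and are of three types:
\begin{enumerate}
\item[(I)] those meeting the torus $\Spec\Cset[x^{\pm1},u^{\pm1}]$;
\item[(II)] the divisors $u_j=0$, with coordinates $\wt x^f=x^fu_j^{-v_j(f)}$ and $u$ at the generic point;
\item[(III)] the components of $x_k=0$ in the product of the $k$-th adjacent torus with $G$.
\end{enumerate}
In each of these charts the bracket is regular and is symplectic on the fibers of $u$. So it is regular on $W$. Its Pfaffian has no zero divisor, so it is symplectic on the fibers wherever $u$ is smooth.

\begin{lemma}\label{smooth}
The map $u$ is smooth at every point $\zeta\in W$ of codimension at most three.
\end{lemma}
\begin{proof}
Let $J=\{j\mid u_j(\zeta)=0\}$. By flatness and equivariance, $u$ is smooth at $\zeta$ if and only if $W^J$ is regular at $\zeta$. For $|J|\ge2$ this follows from normality. For $J=\varnothing$ it is Proposition \ref{codim4}, applied to $X_i\setminus\partial$.

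Let $J=\{j\}$, and work where the other coordinates of $u$ are invertible. The vector field $E=u_j\,\partial/\partial u_j$ comes from $G$, so it is regular. It satisfies $E\wt x^f=-v_j(f)\wt x^f$. Choose $w\in L$ and $n>0$ with $\La(w,-)=-nv_j$. Then $v_j(w)=0$, and $\{x^w,-\}=nx^wE$ on $W^J$.

Suppose that $x^w$ has a zero or a pole along a prime divisor of $W^J$, with local equation $g$. Then $\{g,-\}$ vanishes along it. The divisor is $G$-stable and $u$ is smooth at its generic point, so $g$ is part of a system of coordinates along the fibers. This contradicts nondegeneracy. Hence $x^w$ is a unit on $W^J$.

Lift it to a unit $\mu\in\OO_{W,\zeta}$. Then
\begin{equation}\label{xi}
\xi=u_j^{-1}\bigl(E-(n\mu)^{-1}\{\mu,-\}\bigr)
\end{equation}
is a derivation of $\OO_{W,\zeta}$ with $\xi(u_j)=1$. By Seidenberg's theorem, no component of $W^\sing$ through $\zeta$ lies in $W^J$. By the case $J=\varnothing$, $W$ is therefore regular at $\zeta$. Finally, $\xi(u_j)=1$ gives $u_j\notin\mm_\zeta^2$, so $W^J$ is regular at $\zeta$.
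\end{proof}

\subsection{Extension of the quantization across flips}
Equip $\FF_n=\FF[h]/(h^n)$ with the Moyal product in the coordinates $\log x_a$. Thus the $u_j$ are central and $x^f\star x^g=e^{h\La(f,g)}x^{f+g}$. To a prime divisor $\Ga$ of $W$ we attach a subalgebra $\OO_{\Ga,n}\subset\FF_n$.

For types (I) and (II), the local ring $\OO_\Ga$ is stable under all $x_a\,\partial/\partial x_a$, and we put $\OO_{\Ga,n}=\OO_\Ga[h]/(h^n)$. For type (III), we take the $k$-th adjacent quantum torus with the $u_j^{\pm1}$ adjoined, and invert the elements that are units of $\OO_\Ga$ modulo $h$. This is an Ore localization, because commutators are divisible by the nilpotent element $h$. In all cases $\OO_{\Ga,n}$ is a flat deformation of $\OO_\Ga$, and $\OO_{\Ga,n+1}\to\OO_{\Ga,n}$ is onto with kernel $h^n\OO_\Ga$.

Define a sheaf $\QQ_n$ on $W$ by $\QQ_n(W')=\bigcap\OO_{\Ga,n}$, where $\Ga$ runs over the prime divisors meeting $W'$. Then $\QQ_1=\OO_W$, and we have exact sequences
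\begin{equation}\label{seq}
0\to\OO_W\xrightarrow{h^n}\QQ_{n+1}\to\QQ_n .
\end{equation}

\begin{proposition}\label{extend}
On every $W_i$, the last map in \eqref{seq} is surjective for all $n\ge1$.
\end{proposition}
\begin{proof}
We use induction on $i$ and, for fixed $i$, on $n$.

\emph{Step 1: the obstruction.}
As $W$ is Cohen--Macaulay, the Cousin complex $(\CC^\bullet,d)$, with $\CC^p=\bigoplus_{\codim\zeta=p}H^p_\zeta(\OO_W)$, is a flasque resolution of $\OO_W$ \cite[Chapter IV]{Ha}. Derivations of $\OO_W$ act on it. Given a local section $a$ of $\QQ_n$, lift it to $\hat a\in\FF_{n+1}$ and write
\[
\hat a=a_\Ga+h^nc_\Ga,\qquad a_\Ga\in\OO_{\Ga,n+1}.
\]
The classes $c_\Ga\in\FF/\OO_\Ga$ form a section $c$ of $\CC^1$. The cocycle $\delta(a)=dc$ is independent of the choices. It vanishes if and only if $a$ lifts locally to $\QQ_{n+1}$.

By induction on $n$, the map $\QQ_n\to\OO_W$ is onto and $\delta$ kills its kernel $h\QQ_{n-1}$. Multiplying lifts shows that the induced map $\delta:\OO_W\to\CC^2$ is a derivation. It is $G$-equivariant and kills the $u_j$. Moreover,
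\begin{equation}\label{poisson}
\delta\{a,b\}=\{a,\delta b\}-\{b,\delta a\}.
\end{equation}
To see this, take lifts $\hat a=a_\Ga+h^nc_\Ga$ and $\hat b=b_\Ga+h^nc'_\Ga$ in $\FF_{n+2}$. Modulo $h^{n+1}$,
\[
[\hat a,\hat b]/2h=[a_\Ga,b_\Ga]/2h+h^n\bigl(\{a,c'_\Ga\}-\{b,c_\Ga\}\bigr),
\]
and the left side reduces to $\{a,b\}$ modulo $h$. It remains to prove that $\delta=0$.

\emph{Step 2: the case $i=0$.}
Away from the divisors of type (III), we have $\QQ_{n+1}=\OO_W[h]/(h^{n+1})$, so $\delta=0$ there. Consider a point over the $k$-th center of the blow-up. Let $x^g$ be the toric coordinate defining the $k$-th toric divisor, and put $z=x^{-g}(1+x^{b^k})$. Either $z$ is regular and $u_k$ is a unit, or $z^{-1}$ is a local equation of $\partial_k$ and $zu_k$ is a unit. In both cases, the local ring of $W$ is a localization of the algebra generated by $zu_k$ and the monomials $x^fu^{\mathbf n}$ that are regular at the point.

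These monomials have $f_k\ge0$, and $g_k=1$. So all the generators, viewed in $\FF_{n+1}$, lie in the $k$-th adjacent quantum torus with the $u_j^{\pm1}$ adjoined. They are therefore local sections of $\QQ_{n+1}$. The derivation $\delta$ kills them, so $\delta=0$.

\emph{Step 3: for $i>0$, the obstruction is Hamiltonian.}
Let $\Xi\subset W$ be the preimage of $\Xi_i$. Its complement is open in $W_{i-1}$, so $\delta$ takes values supported on $\Xi$.

Let $\zeta\in\Xi$ be a $G$-stable point of codimension $p\le3$, and define $J$ as in Lemma \ref{smooth}. The $u_j$ with $j\notin J$ are algebraically independent on $\zeta$. By that lemma, there are \'etale coordinates $z_1,\dots,z_N$ along the fibers of $u$ such that
\[
\mm_\zeta=(u_j,\ j\in J;\ z_1,\dots,z_e),\qquad e=p-|J|.
\]
By \eqref{nostratum}, $e\ge1$. The derivation $\partial/\partial z_1$ raises the pole order in $z_1$, so it is injective on $H^p_\zeta(\OO_W)$. It is an $\OO_{W,\zeta}$-linear combination of Hamiltonian vector fields. Hence
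\begin{equation}\label{noinv}
\beta\in H^p_\zeta(\OO_W),\ \ \{\OO_{W,\zeta},\beta\}=0
\quad\Longrightarrow\quad\beta=0 .
\end{equation}

Now let $\zeta$ be any point of $\Xi$ of codimension two in $W$. It is a generic point of $\Xi$, so it is $G$-stable. The relative symplectic form turns the component $\delta_\zeta$ into a $G$-invariant relative $1$-form with values in $M=H^2_\zeta(\OO_W)$. This form is closed, by \eqref{poisson}. We claim that it is exact.

If $J=\varnothing$, then $\partial/\partial z_1$ is injective on $M$ and $\partial/\partial z_2$ is injective on its cokernel. So the relative de Rham complex of $M$ has no cohomology in degrees $0$ and $1$.

If $J=\{j\}$, filter $M$ by the pole order in $u_j$. The graded pieces are $u_j^{-a}H^1_\zeta(\OO_{W^J})$ for $a\ge1$. Each has no de Rham cohomology in degree $0$. The residue identifies its cohomology in degree $1$ with $u_j^{-a}\kappa_0$, where $\kappa_0$ is the algebraic closure of $\Cset(u_{j'},\ j'\ne j)$ in the residue field of $\zeta$. The $j$-th factor of $G$ is connected, so it acts trivially on $\kappa_0$, and hence with nonzero weight on $u_j^{-a}\kappa_0$. Thus the first cohomology of $M$ contains no nonzero invariant class.

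This proves the claim. So $\delta_\zeta(a)=\{a,\alpha_\zeta\}$ for some $\alpha_\zeta\in M$. By \eqref{noinv}, $\alpha_\zeta$ is unique, and therefore $G$-invariant.

\emph{Step 4: the Hamiltonian vanishes.}
The $\alpha_\zeta$ form an invariant global section $\alpha$ of $\CC^2$, supported on $\Xi$, with $\delta=\{-,\alpha\}$. For every local function $a$ we have $\{a,d\alpha\}=d\delta(a)=0$. The finitely many nonzero components of $d\alpha$ lie at $G$-stable points of $\Xi$ of codimension three. So $d\alpha=0$, by \eqref{noinv}.

The sheaf $\CC^1$ has no nonzero section supported on $\Xi$. Hence $H^2_\Xi(W,\OO)$ is the space of $2$-cocycles supported on $\Xi$, and
\[
\alpha\in H^2_\Xi(W,\OO)^G=H^2_{\Xi_i}(X_i,\OO).
\]
This group is zero by \eqref{van2}. Thus $\delta=0$.
\end{proof}

\subsection{Proof of the first equality in Theorem \ref{spec}}\label{sec:first}
Push \eqref{seq} forward along the affine map $W_s\to X_s$, and take the part of weight $\mathbf m=(m_j)$. By Proposition \ref{extend}, we get short exact sequences with kernel $\OO(A_P)$. By \eqref{van1}, for each $a\in U_1(P)$ and each $n$, the function $au^{\mathbf m}$ lifts to a global section $\hat au^{\mathbf m}$ of $\QQ_n$, with $\hat a\in\Cset(x)[h]/(h^n)$.

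The divisors of types (I) and (II) show that $\hat a$ is a Laurent polynomial with exponents in $P$. So it lies in the $k$-th adjacent quantum torus $\TT'$ after multiplication by a power of $x_k$. Together with the divisors of type (III), this puts $\hat a$ in the localization of $\TT'[u^{\pm1}]$ at every prime of height one. A flat deformation of a normal domain is the intersection of these localizations, by induction on $n$. Hence $\hat a\in\TT'$ for every $k$.

Thus every vector in the kernel of $\Phi_P$ at $t=1$ lifts to its kernel modulo $(t-1)^n$, for all $n$. So no nonzero invariant factor of $\Phi_P$ over $\Cset[t^{\pm1}]$ vanishes at $t=1$. This gives $\rk U_q(P)=\dim U_1(P)$. \qed

\subsection{Proof of the second equality in Theorem \ref{spec}}
By \eqref{easy} and the first equality, it suffices to show that $\dim U_\ep(P)\le\dim U_1(P)$. Refine the covector $v$ of Theorem \ref{lowest} to a total group order on $L$. The dimension of a finite dimensional space of Laurent polynomials is the number of lowest exponents of its nonzero elements.

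Let $g$ be such an exponent for $U_\ep(P)$, and put $c=\ell^{N-1}$. By \eqref{newt}, some $a\in U_1(cP)$ has lowest exponent $cg$. By Theorem \ref{lowest}, there are a polytope $P'$ and elements $a_j\in U_1(P')$, $0\le j<c$, with lowest exponents $jg$. The conditions \eqref{divis} at $t=1$ are defined over $\Zset$, so we may take all these elements with integer coefficients.

For a large prime $p$, write $p=nc+j$ with $0\le j<c$. Modulo $p$, the element $a^na_j$ lies in $U_{\Fset_p,1}(pP+P')$ and has lowest exponent $pg$. Apply the Frobenius splitting
\[
\varphi\Bigl(\sum c_fx^f\Bigr)=\sum c_{pf}x^f .
\]
As in \cite{BMRS}, it preserves $U_{\Fset_p,1}$, because $(1+x^{b^k})^{pm}=(1+x^{pb^k})^m$ in characteristic $p$. The element $\varphi(a^na_j)$ has lowest exponent $g$. Its exponents lie in $(P+p^{-1}P')\cap L$, which equals $P\cap L$ for large $p$.

There are finitely many $g$, so $\dim U_\ep(P)\le\dim U_{\Fset_p,1}(P)$ for large $p$. The right side equals $\dim U_1(P)$ for large $p$, since both are nullities of the same integer matrix. \qed

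\section{The fully Azumaya loci}
In this section we prove Theorem B, and we keep its hypotheses throughout.

\subsection{Statement of the main result}
By Lemma \ref{lift}, $\Om$ has a compatible lift. So the results of Sections 3 and 4 apply, and $\codim\Sigma\ge4$ by Proposition \ref{codim4}. Since $\Sigma\subseteq Y^\sing$, Theorem B reduces to the following statement.

\begin{theorem}\label{azu}
{\rm(i)} $\GG\cap Y^\reg\subseteq\Az$.

{\rm(ii)} If $y\in\Az$, then $y\in\GG$, and every component of $Y^\sing$ through $y$ meets $Y^\circ$.
\end{theorem}

\subsection{Flags of monomial valuations}
Consider a chain $L=L_0\supset\dots\supset L_j$ with $L_a=\Ker v_a$ for primitive $v_a\in L_{a-1}^*$. Call it a \emph{flag} if each $v_a$ is nonnegative on those exponents of elements of $\U$ that lie in $L_{a-1}$. Deleting the monomials outside $L_j$ then defines a homomorphism $\rho_j:\U\to\Cset[L_j]$. Let $Y_j\subseteq Y$ be the subvariety defined by its kernel.

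\begin{lemma}\label{flag}
{\rm(i)} If $Y_j$ meets $\Az$, then $L_j+\Ker\Om=L$.

{\rm(ii)} The converse holds if $\rho_j(\U)$ has fraction field $\Cset(L_j)$.
\end{lemma}
\begin{proof}
The vectors that are lexicographically nonnegative for $v_1,\dots,v_j$ form a convex cone. By \eqref{newt}, it contains the exponents of all $a\in\U_\ep$, as $\Nm(a)\in\U$. So $\rho_j$ extends to a homomorphism from $\U_\ep$ to the quantum torus $\TT$ of $\Om|_{L_j}$. Its image $R$ is a domain, finite over $\rho_j(\U)$. The square of the PI degree of $\TT$ is
\[
[L_j:\Ker(\Om|_{L_j})]\le[L_j:L_j\cap\Ker\Om]\le[L:\Ker\Om].
\]
Equality holds throughout if and only if $L_j+\Ker\Om=L$. Over each point of $Y_j$ there is an irreducible $R$-module, and its dimension is at most the PI degree of $\TT$. This proves (i).

For (ii), by Lemma \ref{conj} it suffices to show that $R$ and $\TT$ have the same PI degree. We may assume $L_j\ne0$. Order $L_j$ by an embedding in $\Rset$, and extend the order to $L$ lexicographically by the $v_a$. The lowest exponents of the nonzero elements of $\rho_j(\U)$ form a monoid that generates the group $L_j$. After reversing the order on $L_j$ if necessary, one of them is negative. As that order is archimedean, the negative ones already generate $L_j$.

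Let $g<0$ be one of them, so that $g$ is the lowest exponent of some $a\in\U$. Let $P$ be the convex hull of $0$ and the exponents of $a$, and let $P'$ be the convex hull of $(P\cap L)\setminus\{g\}$. Both contain $0$, and $\dim U_1(P)>\dim U_1(P')$. By Theorem \ref{spec}, $\U_\ep$ contains an element with lowest exponent $g$.

So the lowest terms of elements of $R$ span a subalgebra of which $\TT$ is a central localization. Every multilinear identity of $R$ passes to lowest terms, and hence to $\TT$. The two PI degrees are therefore equal.
\end{proof}

Fix $y\in Y$. Inverting the frozen variables that do not vanish at $y$ and renumbering, we may assume that $\ninv=I(y)=[1,s]$. The order of these indices is arbitrary.

\begin{proposition}\label{strata}
Suppose that $y\in\Az$ or $y\in\GG\cap Y^\reg$. Then there is a flag $L_0\supset\dots\supset L_s$ such that, for every $j$:
\begin{enumerate}
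\item[(i)] near $y$, the scheme $x_1=\dots=x_j=0$ is normal and equals $Y_j$, and $Y_j$ has function field $\Cset(L_j)$;
\item[(ii)] $L=L_j\oplus\Zset e_1\oplus\dots\oplus\Zset e_j$, and $e_i\in L_j$ for all frozen $i\notin[1,j]$;
\item[(iii)] near $y$, the form $x_{j+1}\cdots x_s\vol_{L_j}$ generates the canonical sheaf of $Y_j$.
\end{enumerate}
Moreover, $y$ satisfies condition {\rm(a)}.
\end{proposition}
\begin{proof}
The case $j=0$ is \eqref{divvol}. Assume the statements for some $j<s$, and work near $y$. Let $Y'\subset Y_j$ be the scheme $x_{j+1}=0$. It is Gorenstein, by Corollary \ref{canonical}. By (iii) and Sect.~\ref{sec:vol}, each component of $Y'$ is a monomial valuation $v_{j+1}$ which is $1$ on $e_{j+1}$ and $0$ on the frozen $e_i$ with $i\notin[1,j+1]$. So $Y'$ is reduced, and each component extends the flag and satisfies (ii). By adjunction, the dualizing sheaf of $Y'$ has a generator which restricts on that component to $\pm x_{j+2}\cdots x_s\vol_{L_{j+1}}$. It remains to show that $Y'$ is normal at $y$.

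This is clear if $y\in\GG\cap Y^\reg$. Let $y\in\Az$, and suppose that $Y'$ is not normal at $y$. On the normalization, the generator has poles along the conductor divisor. So, for a suitable component, it has a pole along a prime divisor whose image contains $y$. By Sect.~\ref{sec:vol}, this divisor is a monomial valuation $v_{j+2}$ that vanishes on all frozen $e_i$ with $i\notin[1,j+1]$. It extends the flag once more, with $y\in Y_{j+2}$. By Lemma \ref{flag}(i) and \eqref{kerfrozen}, the group
\[
L/(L_{j+2}+\ell L)\cong(\Zset/\ell)^{j+2}
\]
is generated by $e_1,\dots,e_{j+1}$. This is impossible, so the induction is complete.

Finally, if $y\in\Az$, then $L_s+\Ker\Om=L$ by Lemma \ref{flag}(i). By (ii) and \eqref{kerfrozen}, this is condition (a).
\end{proof}

For such a point $y$, choose $\La$ and $f^1,\dots,f^s$ by Lemma \ref{lift}. Then $u_i=x^{f^i}$ is a Casimir which equals $x_i$ times a unit. The next lemma adapts the anticanonical section of \cite[Sect. 4.3]{MNTY} to the varieties $Y_j$.

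\begin{lemma}\label{span}
The Hamiltonian vector fields and the $E_\nu$, $\nu\in\Ker\B^\top$, are tangent to $Y_j$. Near $y$, they span the tangent space at every smooth point of $Y_j$ where $x_{j+1}\cdots x_s\ne0$.
\end{lemma}
\begin{proof}
Tangency follows from Proposition \ref{strata}(i). Since $L=L_j\oplus\bigoplus_{i\le j}\Zset f^i$, the kernel of $\La|_{L_j}$ lies in $\Ker\La$, which meets $\Img\B$ trivially. So the $\nu$ span the dual of this kernel over $\Qset$. The top nonzero power of the Poisson bivector of $Y_j$, wedged with suitable $E_\nu$, is therefore a nonzero constant multiple of $\vol_{L_j}^{-1}$. Now apply Proposition \ref{strata}(iii).
\end{proof}

\subsection{Proof of Theorem \ref{azu}(i)}
Let $y\in\GG\cap Y^\reg$. We have $L_s+\Ker\Om=L$, so $\Az\cap Y_s$ is a dense open subset of $Y_s$, by Lemma \ref{flag}(ii). The variety $Y_s$ is smooth at $y$. By Lemma \ref{span}, the $T(\B)$-orbit of the symplectic leaf through $y$ contains an analytic neighborhood of $y$ in $Y_s$. It therefore meets $\Az$. By Theorem A and Proposition \ref{order}, $y\in\Az$. \qed

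\subsection{Proof of Theorem \ref{azu}(ii)}
Let $y\in\Az$; we may assume $s\ge1$. We repeat the construction \eqref{xi}. Choose a rational $\nu\in\Ker\B^\top$ that agrees with $v_1$ on $\Ker\La$. Then $E_\nu u_i=\delta_{1i}u_i$, and $n(\nu-v_1)=\La(w,-)$ for some $n>0$ and $w\in L$. Adding a multiple of $f^1$, we may assume $w\in L_1$. Thus $\{x^w,-\}=nx^wE_\nu$ on $Y_1$.

Consider a prime divisor of $Y_1$ through $y$ along which $x^w$ has a zero or a pole. Each vector field in Lemma \ref{span} sends $x^w$ to a regular multiple of itself, so it is tangent to this divisor. By that lemma, the divisor lies in $x_2\cdots x_s=0$. By Proposition \ref{strata}(i), applied to all orderings, each of $u_2,\dots,u_s$ is prime in $\OO_{Y_1,y}$. So $x^w$ is a Laurent monomial in these Casimirs times a unit of $\OO_{Y_1,y}$.

Lift that unit to $\mu\in\OO_{Y,y}$. Then $\xi_1=u_1^{-1}\bigl(E_\nu-(n\mu)^{-1}\{\mu,-\}\bigr)$ is a derivation of $\OO_{Y,y}$. By symmetry we obtain derivations $\xi_1,\dots,\xi_s$ with
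\[
\xi_j(u_i)=\delta_{ij}.
\]
This gives condition (b), and (a) was proved in Proposition \ref{strata}. By Seidenberg's theorem, no $u_i$ vanishes identically on a component of $Y^\sing$ through $y$. \qed

\section{Special cases and examples}

\subsection{Locally acyclic cluster algebras}
Locally acyclic cluster algebras of full rank, with all frozen variables inverted, are smooth in characteristic zero \cite{Mu}. For them $\Sigma=\varnothing$, and Theorem B gives a complete answer, even if $Y$ is singular along the frozen divisors.

\begin{corollary}
In the setting of Theorem B, assume that $\U^\circ$ is locally acyclic. Then $y\in\Az$ if and only if $y$ is a smooth point of $Y$ satisfying {\rm(a)} and {\rm(b)}.
\end{corollary}

\subsection{Non-central frozen variables}\label{sec:rank1}
Take $\ex=\{1\}$, $\ninv=\{2,3\}$ and
\[
\B=\begin{bmatrix}0\\1\\-1\end{bmatrix},\qquad
\La=\begin{bmatrix}0&-1&1\\1&0&0\\-1&0&0\end{bmatrix}.
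\]
Here $d_1=2$, the exchange relation is $x_1x_1'=x_2+x_3$, and $Y\cong\Cset^3$. For odd $\ell>1$, the algebra $\U_\ep$ is strict and equals $\A_\ep$. Neither frozen variable is central. We have $\Ker\Om=\Zset(e_2+e_3)+\ell L$, so
\[
\Az=Y\setminus\bigl(\VV(x_2)\cap\VV(x_3)\bigr).
\]
In particular, $\Az$ meets $\VV(x_2)$, contrary to the upper bound stated in \cite[Theorem B]{MNTY}. One can also see this directly. Over a point with $x_2=0$ and $x_1x_3\ne0$, the irreducible modules are modules over the quantum torus generated by $M_\ep(e_1)$ and $M_\ep(e_3)$. They have dimension $\ell$, which is the PI degree.

The discrepancy arises in the proof of \cite[Proposition 6.5]{MNTY}. The equality of indices considered there gives only a vector of $\Ker\Om$ with $j$-th coordinate $1$, and this vector need not be $e_j$.

\subsection{A Kronecker example}
Condition (b) cannot be omitted. Take $\ex=\{1,2\}$, $\ninv=\{3\}$ and
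\[
\B=\begin{bmatrix}0&-2\\2&0\\-1&1\end{bmatrix},\qquad
\La=\begin{bmatrix}0&-1&0\\1&0&0\\0&0&0\end{bmatrix}.
\]
The element $z=(x_1^2+x_2^2+x_3)/(x_1x_2)$ lies in $\U$, by \eqref{divis}. It satisfies
\[
x_1'=x_2z-x_1,\qquad x_2'=x_1z-x_2,\qquad x_3=x_1x_2z-x_1^2-x_2^2 .
\]
The initial chart and its two neighbors cover $\Spec\Cset[x_1,x_2,z]$ up to codimension two, so $\U=\Cset[x_1,x_2,z]$. The frozen variable is central, so (a) holds everywhere. Condition (b) fails exactly on the singular locus of the surface $x_3=0$, which is the line $x_1=x_2=0$. For every odd $\ell>1$, the fully Azumaya locus is the complement of this line in $\Cset^3$.

\begin{thebibliography}{MNTY}
\bibitem[BMRS]{BMRS} A. Benito, G. Muller, J. Rajchgot and K. E. Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory 9 (2015).
\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).
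\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).
\bibitem[Bi]{Bi} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012).
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BrG]{BrG} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, 2002.
\bibitem[BG]{BG} K. A. Brown and I. Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. 559 (2003).
\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel and G. Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.
\bibitem[EZ]{EZ} F. El Zein, \emph{Complexe dualisant et applications \`a la classe fondamentale d'un cycle}, M\'em. Soc. Math. France 58 (1978).
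\bibitem[GLS]{GLS} C. Gei\ss, B. Leclerc and J. Schr\"oer, \emph{Quantum cluster algebras and their specializations}, J. Algebra 558 (2020).
\bibitem[GHK]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).
\bibitem[HX]{HX} C. D. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).
\bibitem[Ha]{Ha} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.
\bibitem[HLY]{HLY} S. Huang, T. T. Q. L\^e and M. Yakimov, \emph{Root of unity quantum cluster algebras and Cayley--Hamilton algebras}, arXiv:2107.11926.
\bibitem[Ka]{Ka} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
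\bibitem[Mu]{Mu} G. Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. 233 (2013).
\bibitem[MNTY]{MNTY} G. Muller, B. Nguyen, K. Trampel and M. Yakimov, \emph{Poisson geometry and Azumaya loci of cluster algebras}, arXiv:2209.11622.
\bibitem[Na]{Na} Y. Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).
\bibitem[NTY]{NTY} B. Nguyen, K. Trampel and M. Yakimov, \emph{Root of unity quantum cluster algebras and discriminants}, arXiv:2012.02314.
\bibitem[Re]{Re} M. Reid, \emph{Canonical 3-folds}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979, Sijthoff and Noordhoff, 1980.
\bibitem[Se]{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967).
\bibitem[TZ]{TZ} X. Tang and Y. Zhang, \emph{Central fibers of quantum skew-symmetric matrices at roots of unity}, arXiv:2611.35300.
\bibitem[WY]{WY} Y. Wu and M. Yakimov, \emph{Frobenius and ozone automorphism groups of root of unity quantum cluster algebras}, arXiv:2611.11699.
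\end{thebibliography}
\end{document}
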